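\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{framework}[theorem]{Framework}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dw}{d_{\mathrm{w}}}
\newcommand{\df}{d_{\mathrm{f}}}

\title[Walk dimension of Sierpi\'{n}ski carpets]{A short proof that every generalized
Sierpi\'{n}ski carpet has walk dimension greater than two}
\author{Claude}
\date{Autonomous unpublished manuscript}
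\subjclass[2020]{28A80, 31C25, 31E05}
\keywords{Generalized Sierpi\'{n}ski carpet, self-similar Dirichlet form, walk dimension}

\begin{document}

\begin{abstract}
N.\ Kajino [\emph{Bull.\ Lond.\ Math.\ Soc.}\ \textbf{55} (2023), 508--521] proved that
Brownian motion on any generalized Sierpi\'{n}ski carpet has walk dimension greater than two.
We give a simpler proof, in the same generality and from the same properties of the
Dirichlet form. If the walk dimension were at most two, the first coordinate function would
minimize the energy for its values on two opposite faces. Testing it against one explicit
function, a tent centered at a corner of a removed cube, then shows that the form vanishes
identically.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the work of Barlow and Bass \cite{BB89,BB92,BB99} and of Barlow, Bass, Kumagai and
Teplyaev \cite{BBKT}, each generalized Sierpi\'{n}ski carpet carries a canonical diffusion,
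called its Brownian motion. For $t\in(0,1]$ its heat kernel is bounded above and below by
expressions of the form
\begin{equation}\label{eq:HKE}
c_{1}t^{-\df/\dw}\exp\Bigl(-c_{2}\bigl(|x-y|^{\dw}/t\bigr)^{1/(\dw-1)}\Bigr),
\end{equation}
where $\df$ is the Hausdorff dimension of the carpet and $\dw$ is the \emph{walk dimension}.
The strict inequality $\dw>2$ says that the holes slow the diffusion down enough to change
its space-time scaling. It is also what makes the energy measures singular with respect to
the volume measure \cite{Hin05,KM}.

Barlow and Bass \cite[Proof of Proposition 5.1-(a)]{BB99} obtained $\dw>2$ when the layers
of cubes perpendicular to a coordinate axis do not all retain the same number of cubes.
This condition can fail in dimensions three and higher \cite[Remark 2.8]{Kaj23}, and the first
published proof for all carpets is Kajino's \cite[Theorem 2.7]{Kaj23}. He constructs the
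harmonic function with values $0$ and $1$ on two opposite faces, together with symmetric
continuous approximations of it. He then glues its rescaled copies over the cells of level
two, and shows by a partition of unity that the resulting function is not harmonic.
Analogues for $p$-energies are due to Shimizu \cite{Shi} and to Kajino and Shimizu
\cite[Section 9]{KS}. More recently, Chen \cite[Theorem 1.4]{Che} has characterized
$\dw>2$ by the vanishing of the modulus of curve families, taking the heat kernel
bounds \eqref{eq:HKE} as a hypothesis.

The aim of this note is to show that no harmonic function has to be constructed.
We assume $\dw\leq 2$ from the start. Then rescaling and gluing does not increase the energy,
and its iterates carry \emph{every} continuous competitor to the coordinate function $x_{1}$.
So $x_{1}$ is itself a minimizer. Since this minimizer is explicit, its first variation
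along a tent function can be computed exactly: up to a factor, it is the number of cells
to the left of the center of the tent minus the number to the right. At a suitable corner
of a removed cube this difference is one, which leads to a contradiction.

Several ingredients come from \cite{Kaj23}: rescaling and gluing, with its convergence to
$x_{1}$ (Lemma 3.8 and Proposition 3.10 there), the use of polynomial approximation
(Lemma 3.9), and the idea of a test function assembled from reflected pieces next to a hole
(Proposition 3.11). Matching neighboring cells by reflections is the folding device of
Barlow and Bass \cite{BB99}, and the tent is the usual multilinear finite element.
Our contribution is to use $x_{1}$ as the minimizer and to reduce its non-harmonicity to
a count of cells. All the steps, including the borrowed ones, are proved below.

Section \ref{sec:framework} recalls the carpets and their Dirichlet forms and states the
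theorem (Theorem \ref{thm:main}). Section \ref{sec:proof} contains the whole proof.

\begin{notation}
We write $\#A$ for the cardinality of a set $A$, $a\wedge b:=\min\{a,b\}$ and
$a^{+}:=\max\{a,0\}$. The coordinates of $x\in\mathbb{R}^{d}$ are $x_{1},\ldots,x_{d}$,
and $\zero$ is the origin. For a compact set $K$, $\mathcal{C}(K)$ is the space of real
continuous functions on $K$ with the supremum norm $\|\cdot\|_{\sup}$, and $\one$ is the
constant function $1$. For a bilinear form $\E$ we abbreviate $\E(u):=\E(u,u)$.
\end{notation}

\section{Framework and the main theorem}\label{sec:framework}

Our setting is that of \cite[Section 2]{Kaj23}.

\begin{framework}\label{fw:GSC}
Fix integers $d\geq 2$ and $l\geq 3$ and a non-empty proper subset $S$ of
$I:=\{0,1,\ldots,l-1\}^{d}$. Put $Q_{0}:=[0,1]^{d}$ and $Q_{1}:=\bigcup_{i\in S}l^{-1}(i+Q_{0})$.
Let $K\subset Q_{0}$ be the non-empty compact set determined by $K=\bigcup_{i\in S}l^{-1}(i+K)$,
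and for $i\in S$ define $F_{i}\colon K\to K$ by $F_{i}(x):=l^{-1}(i+x)$. We call the sets
$F_{i}(K)$ \emph{cells}. Let $\mu$ be the self-similar probability measure on $K$ with equal
weights $1/\#S$. It has full support, so we regard $\mathcal{C}(K)$ as a subspace of
$L^{2}(K,\mu)$, whose norm is denoted by $\|\cdot\|_{2}$.
\end{framework}

\begin{definition}[{\cite[Subsection 2.2]{BBKT}, \cite[Definition 2.2]{Kaj23}}]\label{dfn:GSC}
We say that $K$ is a \emph{generalized Sierpi\'{n}ski carpet} if the following hold.
\begin{enumerate}[label=\textup{(GSC\arabic*)},align=left,leftmargin=*]
\item\label{GSC1} Every isometry of the cube $Q_{0}$ maps $Q_{1}$ onto itself.
\item\label{GSC2} The set $Q_{1}$ is connected.
\item\label{GSC3} For all $i\in\mathbb{Z}^{d}$ and $\varepsilon\in\{0,1\}^{d}$, the set
$Q_{1}\cap\prod_{k=1}^{d}[(i_{k}-\varepsilon_{k})/l,(i_{k}+1)/l]$ has connected or empty
interior in $\mathbb{R}^{d}$.
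\item\label{GSC4} The edge $[0,1]\times\{0\}^{d-1}$ lies in $Q_{1}$.
\end{enumerate}
\end{definition}

From now on $K$ is such a carpet. By \ref{GSC1} the isometries of $Q_{0}$ preserve $K$, and
we write $\mathcal{G}_{0}$ for the group of their restrictions to $K$.

Recall from \cite[Section 1.1]{FOT} that a \emph{symmetric Dirichlet form} on $L^{2}(K,\mu)$
is a non-negative definite symmetric bilinear form $\E$ on a dense subspace $\F$ with two
properties: $\F$ is a Hilbert space under the norm $(\E(u)+\|u\|_{2}^{2})^{1/2}$, and
$u^{+}\wedge 1\in\F$ and $\E(u^{+}\wedge 1)\leq\E(u)$ for all $u\in\F$. It is \emph{regular} if
\[
\D:=\F\cap\mathcal{C}(K)
\]
is dense both in $\F$ and in $\mathcal{C}(K)$. The next theorem specifies the Dirichlet
form of the Brownian motion on $K$. We need it only to define $\dw$, and quote it as
formulated in \cite[Theorem 2.4]{Kaj23}.

\begin{theorem}[{\cite[Theorems 1.2 and 4.32]{BBKT}, \cite[Proposition 5.1]{Hin13},
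\cite[Proposition 5.9]{Kaj13}}]\label{thm:DF}
Up to a constant factor, there is exactly one regular symmetric Dirichlet form $(\E,\F)$ on
$L^{2}(K,\mu)$ such that $\E$ is not identically zero, $\one\in\F$, $\E(\one)=0$, and:
\begin{enumerate}[label=\textup{(DF\arabic*)},align=left,leftmargin=*]
\item\label{DF1} $u\circ g\in\D$ and $\E(u\circ g)=\E(u)$ for all $u\in\D$ and $g\in\mathcal{G}_{0}$.
\item\label{DF2} A function $u\in\mathcal{C}(K)$ lies in $\D$ if and only if
$u\circ F_{i}\in\D$ for all $i\in S$.
\item\label{DF3} For some $r\in(0,\infty)$,
$\E(u)=r^{-1}\sum_{i\in S}\E(u\circ F_{i})$ for all $u\in\D$.
\end{enumerate}
\end{theorem}

\begin{definition}\label{dfn:dw}
With $(\E,\F)$ and $r$ as in Theorem \ref{thm:DF}, the \emph{walk dimension} of $K$ is
$\dw:=\log_{l}(\#S/r)$.
\end{definition}

This number is the exponent in \eqref{eq:HKE}; see \cite[Remark 2.6]{Kaj23}.
Here is the result that we reprove.

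\begin{theorem}[{\cite[Theorem 2.7]{Kaj23}}]\label{thm:main}
Every generalized Sierpi\'{n}ski carpet satisfies $\dw>2$.
\end{theorem}

\begin{remark}
The proof uses only the properties of $(\E,\F)$ listed in Theorem \ref{thm:DF}, and not its
uniqueness. It makes no use of \ref{GSC2} or \ref{GSC3}, and \ref{GSC4} enters only
through $\zero\in S$.
\end{remark}

\section{The short proof of the main theorem}\label{sec:proof}

We first record three standard facts. Note also that, by polarization, the identities in
\ref{DF1} and \ref{DF3} hold in bilinear form on $\D$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=\textup{(\arabic*)},align=left,leftmargin=*]
\item\label{it:const} $\E(\one,u)=0$ for all $u\in\F$.
\item\label{it:prod} If $u,v\in\D$, then $uv\in\D$ and
$\E(uv)^{1/2}\leq\|u\|_{\sup}\E(v)^{1/2}+\|v\|_{\sup}\E(u)^{1/2}$.
\item\label{it:lsc} If $u_{n}\in\F$, $\E(u_{n})\leq c<\infty$ for all $n$, and $u_{n}\to u$ in
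$L^{2}(K,\mu)$, then $u\in\F$ and $\E(u)\leq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{it:const} follows from $\E(\one)=0$ by Cauchy--Schwarz. Part \ref{it:prod} holds for
every symmetric Dirichlet form \cite[Theorem 1.4.2-(ii)]{FOT}. In \ref{it:lsc}, the sequence is
bounded in the Hilbert space $\F$, so a subsequence converges weakly in $\F$, necessarily
to $u$. Weak lower semicontinuity of the norm gives $\E(u)+\|u\|_{2}^{2}\leq c+\|u\|_{2}^{2}$.
\end{proof}

\begin{definition}
Define $\xi\in\mathcal{C}(K)$ by $\xi(x):=x_{1}$, and put $V:=\{x\in K\mid x_{1}\in\{0,1\}\}$.
For $k\in\{2,\ldots,d\}$, let $R_{k}\in\mathcal{G}_{0}$ be the reflection that replaces $x_{k}$
by $1-x_{k}$. Note that $\xi\circ R_{k}=\xi$.
\end{definition}

The argument consists of two propositions. The first shows that $\xi$ would be harmonic off
$V$ if $\dw\leq 2$, and the second provides a test function that detects a hole.

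\begin{proposition}\label{prop:min}
If $\dw\leq 2$, then $\xi\in\D$, and $\E(\xi,v)=0$ for every $v\in\D$ that vanishes on $V$.
\end{proposition}

\begin{proof}
Let $\A:=\{u\in\D\mid u=\xi\text{ on }V\}$. This set is non-empty: by regularity some $w\in\D$
satisfies $\|w-\xi\|_{\sup}\leq 1/3$, and then $(3w-\one)^{+}\wedge 1\in\A$.

For $i\in S$, let $g_{i}$ be the composition of the $R_{k}$ over those $k\geq 2$ for which $i_{k}$
is odd. Thus $g_{i}(x)$ has first coordinate $x_{1}$ and, for $k\geq 2$, $k$-th coordinate
$\operatorname{dist}(i_{k}+x_{k},2\mathbb{Z})$. Given $u\in\A$, define $Tu\colon K\to\mathbb{R}$
cell by cell by
\begin{equation}\label{eq:T}
(Tu-\xi)\circ F_{i}:=l^{-1}(u-\xi)\circ g_{i},\qquad i\in S.
\end{equation}
To see that this is consistent, suppose that $F_{i}(x)=F_{i'}(x')$, that is, $i+x=i'+x'$.
If $x_{1}=x'_{1}$, then $g_{i}(x)=g_{i'}(x')$. Otherwise $\{x_{1},x'_{1}\}=\{0,1\}$, so both
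$g_{i}(x)$ and $g_{i'}(x')$ lie in $V$, where $u-\xi=0$. Hence $Tu$ is well defined and
continuous. Also $Tu=\xi$ on $V$, because $F_{i}(x)\in V$ implies $g_{i}(x)\in V$.

Since $\xi\circ F_{i}=l^{-1}(i_{1}\one+\xi)$ and $\xi\circ g_{i}=\xi$, we can rewrite \eqref{eq:T} as
$(Tu)\circ F_{i}=l^{-1}(i_{1}\one+u\circ g_{i})$. So $Tu\in\A$ by \ref{DF1} and \ref{DF2}.
Moreover, \ref{DF3}, Lemma \ref{lem:basic}-\ref{it:const} and \ref{DF1} give
\[
\E(Tu)=\frac{\#S}{rl^{2}}\E(u)=l^{\dw-2}\E(u)\leq\E(u),
\]
while \eqref{eq:T} gives $\|Tu-\xi\|_{\sup}\leq l^{-1}\|u-\xi\|_{\sup}$.
Therefore $T^{n}u\to\xi$ uniformly and $\E(T^{n}u)\leq\E(u)$ for all $n$.
By Lemma \ref{lem:basic}-\ref{it:lsc}, $\xi\in\D$ and $\E(\xi)\leq\E(u)$ for every $u\in\A$.
Taking $u=\xi+tv$ with $t\in\mathbb{R}$ arbitrary, we get $\E(\xi,v)=0$.
\end{proof}

\begin{proposition}\label{prop:tent}
If $\xi\in\D$, then some $v\in\D$ vanishes on $V$ and satisfies
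$\E(\xi,v)=2^{1-d}(rl)^{-1}\E(\xi)$.
\end{proposition}

\begin{proof}
By \ref{DF1} and Lemma \ref{lem:basic}-\ref{it:prod}, $\D$ contains all coordinate functions and
hence all polynomials. For $\eta\in\{0,1\}^{d}$ let $p_{\eta}\in\D$ be the product of $d$ factors,
the $k$-th being $x_{k}$ if $\eta_{k}=1$ and $1-x_{k}$ if $\eta_{k}=0$. Composition with $R_{k}$
fixes $\xi$ and switches $\eta_{k}$, so by \ref{DF1} the number $\E(\xi,p_{\eta})$ depends only on
$\eta_{1}$. The $2^{d-1}$ functions $p_{\eta}$ with $\eta_{1}=1$ add up to $\xi$, and the others
add up to $\one-\xi$. Hence, by Lemma \ref{lem:basic}-\ref{it:const},
\begin{equation}\label{eq:corner}
\E(\xi,p_{\eta})=(2\eta_{1}-1)\,2^{1-d}\E(\xi).
\end{equation}

Choose $j\in I\setminus S$ with $j_{1}+\cdots+j_{d}$ as small as possible. Then $j\neq\zero$ by
\ref{GSC4}. Since $S$ is invariant under permutations of the coordinates by \ref{GSC1}, we may
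assume that $j_{1}\geq 1$. Let $v$ be the tent function centered at $j/l$:
\[
v(x):=\prod_{k=1}^{d}\bigl(1-|lx_{k}-j_{k}|\bigr)^{+},\qquad x\in K.
\]
It vanishes on $V$ because $1\leq j_{1}\leq l-1$. For $i\in S$ we have $v\circ F_{i}=p_{j-i}$ if
$j-i\in\{0,1\}^{d}$, and $v\circ F_{i}=0$ otherwise. In particular $v\in\D$ by \ref{DF2}.

Put $H:=\{\eta\in\{0,1\}^{d}\mid j-\eta\in I\}$. By the minimality of $j$, the $\eta\in\{0,1\}^{d}$
with $j-\eta\in S$ are exactly the elements of $H\setminus\{\zero\}$. As $j_{1}\geq 1$, switching
$\eta_{1}$ preserves $H$. So $\sum_{\eta\in H}(2\eta_{1}-1)=0$, and removing the term $\eta=\zero$
leaves $\sum_{\eta\in H\setminus\{\zero\}}(2\eta_{1}-1)=1$. Now \ref{DF3},
Lemma \ref{lem:basic}-\ref{it:const} and \eqref{eq:corner} yield
\[
\E(\xi,v)=\frac{1}{r}\sum_{i\in S}\E\bigl(l^{-1}(i_{1}\one+\xi),v\circ F_{i}\bigr)
=\frac{1}{rl}\sum_{\eta\in H\setminus\{\zero\}}\E(\xi,p_{\eta})
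=\frac{2^{1-d}}{rl}\E(\xi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
Suppose that $\dw\leq 2$. Propositions \ref{prop:min} and \ref{prop:tent} give $\xi\in\D$ and
$\E(\xi)=0$. By \ref{DF1} every coordinate function has zero energy, and by
Lemma \ref{lem:basic}-\ref{it:prod} so does every polynomial. Polynomials are dense in
$\mathcal{C}(K)$ by the Weierstrass theorem, and hence in $L^{2}(K,\mu)$.
Lemma \ref{lem:basic}-\ref{it:lsc} with $c=0$ now shows that $\E$ is identically zero,
contrary to Theorem \ref{thm:DF}.
\end{proof}

\begin{remark}
For the standard Sierpi\'{n}ski carpet $j=(1,1)$, and for the Menger sponge one may take
$j=(1,1,0)$. In both cases the tent lives on three cells, two to the left of its center and
one to the right. The count is local, so it does not matter whether whole layers contain equal
numbers of cubes, which is the case left out by the argument of \cite{BB99}.
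\end{remark}

\begin{remark}
Compared with \cite[Section 3]{Kaj23}, the proof dispenses with the following steps.
\begin{enumerate}[label=\textup{(\arabic*)},align=left,leftmargin=*]
\item The construction of a harmonic function and of its symmetric continuous approximations
(Proposition 3.7 there). Our minimizer is $\xi$, and the reflections in \eqref{eq:T} allow
competitors with no symmetry.
\item The extension of self-similarity and gluing to functions not known to be continuous
(Lemmas 3.2 and 3.3, and the limiting argument in Lemma 3.8). We apply
\ref{DF1}--\ref{DF3} only on $\D$.
\item The partition of unity and the test functions on cells of level two (Proposition 3.11).
They are replaced by the single function $v$ and the identity \eqref{eq:corner}.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{BB89}
M.~T. Barlow and R.~F. Bass, The construction of Brownian motion on the Sierpinski carpet,
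\emph{Ann. Inst. H. Poincar\'{e} Probab. Statist.} \textbf{25} (1989), 225--257.

\bibitem{BB92}
M.~T. Barlow and R.~F. Bass, Transition densities for Brownian motion on the Sierpinski carpet,
\emph{Probab. Theory Related Fields} \textbf{91} (1992), 307--330.

\bibitem{BB99}
M.~T. Barlow and R.~F. Bass, Brownian motion and harmonic analysis on Sierpinski carpets,
\emph{Canad. J. Math.} \textbf{51} (1999), 673--744.

\bibitem{BBKT}
M.~T. Barlow, R.~F. Bass, T. Kumagai and A. Teplyaev, Uniqueness of Brownian motion on
Sierpi\'{n}ski carpets, \emph{J. Eur. Math. Soc.} \textbf{12} (2010), 655--701.

\bibitem{Che}
A. Chen, Walk dimension and vanishing curve modulus in metric measure spaces,
preprint, 2026, arXiv:2606.27869.

\bibitem{FOT}
M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes},
2nd ed., de Gruyter Stud. Math. 19, Walter de Gruyter, Berlin, 2011.

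\bibitem{Hin05}
M. Hino, On singularity of energy measures on self-similar sets,
\emph{Probab. Theory Related Fields} \textbf{132} (2005), 265--290.

\bibitem{Hin13}
M. Hino, Upper estimate of martingale dimension for self-similar fractals,
\emph{Probab. Theory Related Fields} \textbf{156} (2013), 739--793.

\bibitem{Kaj13}
N. Kajino, Non-regularly varying and non-periodic oscillation of the on-diagonal heat kernels on
self-similar fractals, \emph{Contemp. Math.} \textbf{601} (2013), 165--194.

\bibitem{Kaj23}
N. Kajino, An elementary proof that walk dimension is greater than two for Brownian motion on
Sierpi\'{n}ski carpets, \emph{Bull. Lond. Math. Soc.} \textbf{55} (2023), 508--521;
arXiv:2005.02524.

\bibitem{KM}
N. Kajino and M. Murugan, On singularity of energy measures for symmetric diffusions with full
off-diagonal heat kernel estimates, \emph{Ann. Probab.} \textbf{48} (2020), 2920--2951.

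\bibitem{KS}
N. Kajino and R. Shimizu, Contraction properties and differentiability of $p$-energy forms with
applications to nonlinear potential theory on self-similar sets, arXiv:2404.13668.

\bibitem{Shi}
R. Shimizu, Construction of $p$-energy and associated energy measures on Sierpi\'{n}ski carpets,
\emph{Trans. Amer. Math. Soc.} \textbf{377} (2024), 951--1032; arXiv:2110.13902.

\end{thebibliography}

\end{document}
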